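# On high-order terms in the effective conductivity of inhomogeneous metals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact large-order asymptotics of the perturbation series for the effective conductivity of isotropic Gaussian and log-normal media in every dimension $d\ge2$. The $n$-th term is asymptotic to a constant times $\langle\Delta^n\rangle n^{-\gamma}$, where $\Delta$ is the relative fluctuation of the local conductivity. The exponent depends only on the dimension and on the behaviour of the correlation function at zero. In three dimensions $\gamma=(\sqrt{17}-1)/2$ for smooth media and $\gamma=2\sqrt3-2$ for exponential correlations. For smooth media the constant is expressed through Gamma functions and one ordinary differential equation. It follows that the series diverges for arbitrarily weak disorder. For a medium with Gaussian reactive conductivity we also find the smallest error attainable by truncating the series.

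## 1. Introduction

The effective conductivity (EC) of a random medium is seldom known in closed form, so it is commonly expanded in powers of the fluctuation of the local conductivity. This approach originates with Lifshitz and Rosenzweig and with Herring [2]. Diagram rules for an arbitrary order were given by Khalatnikov and Kamenshchik [3].

Kaganova [1] wrote the three-dimensional expansion as $\sigma_{ef}=\langle\sigma\rangle(3/T_3-2)$, where $T_3=\sum_n w^{(n)}$ is a series of explicit multiple integrals. For a Gaussian medium with a Gaussian correlation function she evaluated the terms through the fourth order. The form of the general term was left open.

For bounded and sufficiently small fluctuations the expansion converges, as the spectral representation of Bergman and of Golden and Papanicolaou shows [4]; see Ref. [5] for lattices. Much less is known for the standard unbounded models. The related expansion in the logarithm of the conductivity has been calculated through the sixth order [6]. For the potential in a bounded log-normal sample, upper bounds on the Taylor remainder and numerical tests point to divergence [7]. Instanton arguments give the large orders of other disordered problems [8], and rare regions are known to govern the resonance tails of binary networks [9]. We know of no earlier asymptotic formula for the high-order terms of EC in a Gaussian or log-normal continuum.

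In this paper we prove such a formula, Eq. (6), for both the terms of EC and the terms $w^{(n)}$ of Ref. [1]. High orders are produced by rare high peaks of the random field. Section 2 states the result and calculates the contribution of one peak. Section 3 averages over the peaks, evaluates the constant for smooth media, and treats three-dimensional examples.

Several tools come from other problems. The potential in a sphere with a power-law profile is known [10], as is the hypergeometric solution for a parabolic profile [11]. The change of measure in Subsection 3.1 adapts a device from the theory of Gaussian extremes [12]. Lemma 1 is a weighted estimate of Kondrat'ev's type [13].

## 2. High Orders of Perturbation Theory for Effective Conductivity

### 2.1. The basic formula

Let $g$ be a centered stationary Gaussian field on $\mathbb R^d$, $d\ge2$, with continuous isotropic correlation function $W(r)$, $r=|x|$. We assume that, in suitable units of length,

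$$1-W(r)=r^\alpha\bigl(1+O(r^\vartheta)\bigr)\quad(r\to0),\qquad |W(r)|\le C(1+r)^{-d/2-\vartheta},\tag{1}$$

where $0<\alpha\le2$ and $0<\vartheta<1$. Since $W$ decays, $|W(r)|<1$ for $r>0$. The local conductivity is $\langle\sigma\rangle(1+\Delta(x))$, with

$$\Delta=\tau g\quad\text{(Gaussian medium)},\qquad \Delta=e^{sg-s^2/2}-1\quad\text{(log-normal medium)}.$$

Here $\tau,s>0$ are fixed. In the Gaussian case the odd terms vanish, and the order $n$ is always taken even.

Let $e$ be the unit vector along $x_1$. Put $Q(k)=k\otimes k/k^2$ and $Q(0)=0$. Write

$$\langle\Delta(x^1)\cdots\Delta(x^n)\rangle=\int e^{i\sum_j k_j\cdot x^j}\,d\mathcal P_n,\qquad S_j=k_1+\dots+k_j .$$

The perturbation series is

$$\frac{\sigma_{ef}}{\langle\sigma\rangle}=1-\sum_{n\ge2}(-1)^nc_n,\qquad c_n=\int e\cdot Q(S_1)\cdots Q(S_{n-1})e\;d\mathcal P_n .\tag{2}$$

If $Q(0)$ is replaced by its angular average $I/d$, the same integral gives $(-1)^nd\,w^{(n)}$. Formally $\sigma_{ef}/\langle\sigma\rangle=d/T_d-(d-1)$ with $T_d=1+\sum_{n\ge2} w^{(n)}$. For $d=3$ this is the formula of Ref. [1].

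Define $p\in(0,1)$ and $\gamma$ by

$$p(p+d-2+\alpha)=d-1,\qquad \gamma=2-\frac{2(1-p)}{\alpha}.\tag{3}$$

Since $\alpha=(1-p)(p+d-1+\alpha)$ and $p+d-1+\alpha>2$, we have $1<\gamma<2$.

A *reference profile* is a continuous radial function $V_0$ that satisfies Eq. (1) in place of $W$ and has $|V_0|<1$ for $r>0$. Put $a_0=1-V_0$ and define the amplitude $A=A[V_0]$ by

$$(r^{d-1}a_0U')'=(d-1)r^{d-3}a_0U,\qquad U\sim Ar^p\ \ (r\to0),\qquad U\sim r\ \ (r\to\infty).\tag{4}$$

To see that $A$ is well defined, write Eq. (4) as a first-order system in $\ln r$. At each end its coefficients tend to constants exponentially fast. By Levinson's theorem [14] the solutions behave like those of the limiting systems, whose exponents are $p,\ 2-d-\alpha-p$ at zero and $1,\ 1-d$ at infinity. The solution starting as $r^p$ is increasing, so it grows linearly at infinity. Hence $0<A<\infty$.

The field $E_0=\nabla(Ux_1/r)$ solves $\operatorname{div}(a_0E_0)=0$. Variation of constants in the same system gives

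$$E_0=A\,\nabla(r^{p-1}x_1)+o(r^{p-1})\ \ (r\to0),\qquad E_0-e=O(r^{-d/2-\vartheta})\ \ (r\to\infty).\tag{5}$$

**Theorem.** *There is a constant $K=K(d,\alpha)\in(0,\infty)$ such that, under condition (1), as $n\to\infty$,*

$$\boxed{\;c_n\sim(-1)^nd\,w^{(n)}\sim K A^2\,\langle\Delta^n\rangle\,n^{-\gamma}\;}\tag{6}$$

*For the Gaussian medium $A=A[W]$ and $\langle\Delta^n\rangle=(n-1)!!\,\tau^n$. For the log-normal medium $A=A[e^{-r^\alpha}]$ and $\langle\Delta^n\rangle\sim e^{s^2n(n-1)/2}$. If $\alpha=2$, then $\gamma=1+p$ and*

$$K=\frac{2\kappa\,\Gamma\!\left(\frac{1+p+d}{2}\right)^2}{\Gamma(1+d/2)\,\Gamma(\kappa)\,\Gamma\!\left(\frac{1-p}{2}\right)^2},\qquad \kappa=p+\frac d2=\frac12\sqrt{d^2+4d-4}.\tag{7}$$

The proof runs through Subsection 3.3.

### 2.2. Fields near a single peak

From now on $Q$ also denotes the orthogonal projection of $L^2(\mathbb R^d;\mathbb R^d)$ onto gradient fields. For $V\in L^2\cap L^\infty$ put

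$$M_n(V)=\int e\cdot V(QV)^{n-1}e\,dx,\qquad R_n(V)=\frac{M_n(V)}{\int V^n\,dx}.$$

The ratio $R_n$ is unchanged when $V$ is translated, dilated or multiplied by a constant.

Fix a reference profile and constants $\eta\in(0,1)$ and $D>0$. We call a continuous function $V$ *$\varepsilon$-admissible* if

$$|V-V_0|\le\tfrac12\,\varepsilon^\eta(\varepsilon+a_0)^{1-\eta}(1+r)^{-\eta},\qquad \|V\|_2\le\varepsilon^{-D}.\tag{8}$$

In this section $\varepsilon$ is small and $V$ is admissible. The constants $c,C$ depend on neither. We use the notation

$$a=1-V,\quad \sigma_\varepsilon=\varepsilon+a,\quad \rho=\varepsilon^{1/\alpha},\quad \varrho=\min(1,\rho+r),\quad j_0=1-p-\tfrac d2<0 .$$

By Eq. (8), $\sigma_\varepsilon\ge\varepsilon/2$ and $\sigma_\varepsilon\asymp\varrho^\alpha$. Also $V\ge-1+c$ everywhere, and $|V|\le1-c$ for $r\ge1$.

For $f\in L^2$, let $Gf$ be the square-integrable gradient field with $\operatorname{div}(\sigma_\varepsilon Gf)=\operatorname{div}f$. Introduce the norms

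$$[f]_j=\rho^{\,j_0-j}\,\bigl\|\varrho^{\,j}(1+r)^{-(d-\eta)/2}f\bigr\|_2 .$$

They increase with $j$.

**Lemma 1.** *If $j_0-\alpha<j<-j_0$, then $[\varepsilon Gf]_{j+\alpha}\le C[f]_j$.*

*Proof.* Put $t=\ln r$ and consider the regions $I_1=\{M\rho<r<1/M\}$ and $I_2=\{r>M\}$. If $M$ is large and $\varepsilon$ is small, then $\sigma_\varepsilon$ equals $r^\alpha$ on $I_1$ and $1$ on $I_2$, up to an arbitrarily small relative error. Set

$$\nu_1=\frac{d-2+\alpha}{2},\quad \delta_1=j+\frac\alpha2,\qquad \nu_2=\frac{d-2}{2},\quad \delta_2=-\frac{d-\eta}{2}.$$

The hypothesis on $j$ and Eq. (3) give $\delta_i^2<\nu_i^2+d-1$ for $i=1,2$.

Choose cutoffs $0\le\omega_i(t)\le1$ supported in $I_i$, with small derivatives, and equal to 1 except within a fixed $t$-distance of the ends. For the moment, cut $\omega_2$ off in the same way at a large radius. Define a radial weight $\psi$ by

$$\psi_t/\psi=\delta(t)=\delta_1\omega_1+\delta_2\omega_2,\qquad \psi|_{r=1}=1 .$$

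Write $Gf=\nabla u$ and $u=\bar u+u_1$, where $\bar u$ is the spherical mean. We test the equation with

$$\varphi=\psi^2u_1+\int_1^r\psi^2\bar u'\,dr,\qquad \nabla\varphi=\psi^2\nabla u+u_1\nabla\psi^2 .$$

On the unit sphere $\int|\nabla_Su_1|^2\ge(d-1)\int u_1^2$. Therefore

$$\int\psi^{-2}\sigma_\varepsilon|\nabla\varphi|^2\le C\int\psi^2\sigma_\varepsilon|\nabla u|^2 .$$

Outside $I_1\cup I_2$ we have $\nabla u\cdot\nabla\varphi=\psi^2|\nabla u|^2$. On $I_i$, replace $\sigma_\varepsilon$ by the pure power. The contribution of $I_i$ to $\int\sigma_\varepsilon\nabla u\cdot\nabla\varphi$ then becomes

$$\int e^{2\nu_it}\psi^2\left(\bar u_t^2+u_{1,t}^2+|\nabla_Su_1|^2+2\delta\,u_1u_{1,t}\right)dt\,dS .$$

Add the vanishing integral of $(e^{2\nu_it}\psi^2\zeta u_1^2)_t$, where $\zeta=\nu_i\omega_i$, and use the inequality on the sphere. The terms containing $u_1$ are bounded below by the quadratic form

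$$u_{1,t}^2+2(\delta+\zeta)u_1u_{1,t}+\bigl(d-1+2(\nu_i+\delta)\zeta+\zeta_t\bigr)u_1^2 .$$

Its determinant is

$$d-1+2\nu_i\zeta-\zeta^2-\delta^2+\zeta_t\ \ge\ \min(d-1,\ d-1+\nu_i^2-\delta_i^2)-|\zeta_t| .$$

This is positive when the cutoffs vary slowly enough, and the bound does not depend on $M$. So for large $M$ the error of the replacement can be absorbed, and

$$c\int\psi^2\sigma_\varepsilon|\nabla u|^2\le\int\sigma_\varepsilon\nabla u\cdot\nabla\varphi=\int f\cdot\nabla\varphi .$$

The Cauchy–Schwarz inequality gives $\int\psi^2\sigma_\varepsilon|\nabla u|^2\le C\int\psi^2\sigma_\varepsilon^{-1}|f|^2$. Remove the outer cutoff by dominated convergence. Then $\psi\asymp\varrho^{\delta_1}(1+r)^{\delta_2}$, and the lemma follows. ∎

Next let $\varepsilon\to0$ along a sequence of admissible functions for which $\tilde\sigma_\varepsilon(y)=\sigma_\varepsilon(\rho y)/\varepsilon$ converges locally uniformly to some $\tilde\sigma$. Then $\tilde\sigma\asymp1+|y|^\alpha$. Rescale fields by $\tilde f(y)=\rho^{1-p}f(\rho y)$.

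We say that $f_\varepsilon\to f$ *with exponent $j$* if $[f_\varepsilon]_j$ is bounded and $\tilde f_\varepsilon\to f$ in $L^2_{loc}$. By Fatou's lemma such a limit satisfies $(1+|y|)^jf\in L^2$.

**Lemma 2.** *There is a linear operator $\tilde G$, depending only on $\tilde\sigma$, with the following property. If $j_0-\alpha<j<-j_0$ and $f_\varepsilon\to f$ with exponent $j$, then $\varepsilon Gf_\varepsilon\to\tilde Gf$ with exponent $j+\alpha$. The field $\tilde Gf$ is curl-free and $\operatorname{div}(\tilde\sigma\tilde Gf)=\operatorname{div}f$.*

*Proof.* First let $\tilde f_\varepsilon=f$ be fixed and compactly supported. The rescaled solutions $\nabla u_\varepsilon$ satisfy

$$\int\tilde\sigma_\varepsilon|\nabla u_\varepsilon|^2=\int f\cdot\nabla u_\varepsilon\le C .$$

Every local weak limit is a finite-energy solution of the limiting equation.

Gradients of compactly supported functions are dense among gradients of finite energy. Indeed, subtract from $u$ its mean on $R<|y|<2R$, cut off on that annulus, and use the Poincaré inequality there. Hence the finite-energy solution is unique and obeys the energy identity. Call it $\tilde Gf$. The energies converge, so the convergence is strong in $L^2_{loc}$.

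For general $f_\varepsilon$ choose $j'\in(j_0-\alpha,j)$. The part of $f_\varepsilon$ in $|y|>M$ has $[\,\cdot\,]_{j'}$-norm at most $CM^{j'-j}$. Inside $|y|\le M$ the rescaled field converges in $L^2$. Lemma 1 now shows that $\tilde Gf=\lim_{M\to\infty}\tilde G(f1_{|y|\le M})$ exists and is the required local limit. The bound with exponent $j+\alpha$ is Lemma 1 itself. ∎

### 2.3. The contribution of a single peak

Put $\beta=\gamma+d/\alpha=2-2j_0/\alpha$.

**Proposition.**

(a) *If $V$ is $\varepsilon$-admissible, $V(0)=1$ and $\varepsilon\ge1/n$, then $|M_n(V)|\le C\varepsilon^\beta(\sup V)^n$.*

(b) *Let $V_n$ be $(N/n)$-admissible for a fixed $N$. Suppose that $n\bigl(1-V_n(n^{-1/\alpha}y)\bigr)\to a_\infty(y)$ locally uniformly. Then*

$$n^\gamma R_n(V_n)\to A[V_0]^2\,\Phi[a_\infty],\tag{9}$$

*where $\Phi[a_\infty]\in(0,\infty)$ depends only on $d$, $\alpha$ and $a_\infty$.*

*Proof.* Let $\mu$ be the spectral measure of $QaQ$, acting on gradient fields, for the vector $QVe$. It is supported in $[1-\sup V,\,2-c]\subset[-\varepsilon/2,\,2-c]$, and

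$$M_n(V)=\int(1-\lambda)^{n-2}\,d\mu(\lambda).\tag{10}$$

Define $F_0=G(Ve)$ and $F_{k+1}=\varepsilon GF_k$. Since $G=(\varepsilon+QaQ)^{-1}Q$,

$$Y_k^2:=\|\tilde F_k\|_2^2=\varepsilon^{-\beta}\int\Bigl(\frac{\varepsilon}{\varepsilon+\lambda}\Bigr)^{2k+2}d\mu(\lambda).\tag{11}$$

*Step 1: weighted bounds.* The field $e+F_0$ solves $\operatorname{div}\sigma_\varepsilon(e+F_0)=0$. Comparing it with $E_0$, we obtain

$$F_0=(E_0-e)+\varepsilon Gf_\varepsilon,\qquad f_\varepsilon=\varepsilon^{-1}(V-V_0)E_0-(E_0-e).\tag{12}$$

Both $E_0-e$ and $f_\varepsilon$ are square integrable by Eq. (5). The same equation shows that $[E_0-e]_j$ and $[(1+r)^{-\eta}E_0]_j$ are bounded for each $j<j_0$. By Eq. (8),

$$\varepsilon^{-1}|V-V_0|\le C(\varrho/\rho)^{\alpha(1-\eta)}(1+r)^{-\eta}.$$

Hence $[f_\varepsilon]_{j_1-\alpha}\le C$, where $j_1=j_0+\alpha\eta/2$. Lemma 1 gives $[\varepsilon Gf_\varepsilon]_{j_1}\le C$. Repeated use of that lemma then gives

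$$[F_k]_j\le C_{k,j}\qquad\text{for }\ j<\min(j_0+k\alpha,\ \alpha-j_0).\tag{13}$$

For $k\ge k_0$, with $k_0$ fixed, this range contains a positive $j$.

*Step 2: the distant region.* We have $\sigma_\varepsilon\ge c$ for $r>1$, and $\int\sigma_\varepsilon|F_k|^2=\varepsilon\int F_k\cdot F_{k-1}$. So the region $r>1$ contributes at most $C\varepsilon Y_kY_{k-1}$ to $Y_k^2$. Together with Eq. (13) this yields

$$Y_k\le C_k+C\varepsilon Y_{k-1}\qquad(k>k_0).$$

Since $\|\varepsilon G\|\le2$ and $\|V\|_2\le\varepsilon^{-D}$, the number $Y_{k_0}$ is at most a fixed power of $1/\varepsilon$. Thus for all sufficiently large $k$ we have $Y_k\le C_k$, and the region $r>1$ contributes only $O(\varepsilon)$ to $Y_k^2$. Fix such a $k$.

Under the hypotheses of (a), put $\lambda_0=1-\sup V\le0$. On the support of $\mu$,

$$|1-\lambda|^{n-2}\le C(\sup V)^n\bigl(1+n(\lambda-\lambda_0)\bigr)^{-2k-2}\le C(\sup V)^n\Bigl(\frac{\varepsilon}{\varepsilon+\lambda}\Bigr)^{2k+2}.$$

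Equations (10) and (11) now prove (a).

*Step 3: the limit.* Take $\varepsilon=N/n$, so that $\tilde\sigma(y)=1+a_\infty(N^{1/\alpha}y)/N$. Let $E_*=\nabla(|y|^{p-1}y_1)$. By Eqs. (5), (12) and Lemma 2, $\tilde F_l\to AH_l$ in $L^2_{loc}$ for every $l$, where

$$H_0=E_*+\tilde G\bigl((|y|^\alpha-\tilde\sigma)E_*\bigr),\qquad H_{l+1}=\tilde GH_l .$$

For $l\ge k$ no mass escapes to infinity. Equation (13) with $j>0$ controls the region $M<|y|<1/\rho$, and Step 2 controls $|y|>1/\rho$. Therefore $Y_l\to A\|H_l\|_2$.

*Step 4: the limit does not vanish.* The field $(1+|y|)^{j_1}(H_0-E_*)$ is square integrable, whereas $(1+|y|)^{j_1}E_*$ is not. So $H_0\ne0$.

Suppose that $H_{l+1}=0$. Then $H_l$ is both curl-free and divergence-free, so its components are harmonic. Because $p<1$, we can choose $j\in(-d/2,j_0)$, and $(1+|y|)^jH_l\in L^2$ by Eq. (13). The mean value property on large balls forces $H_l=0$. By induction, all the fields $H_l$ are nonzero.

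*Step 5: conclusion.* Regard $\varepsilon^{-\beta}z^{2k+2}\,d\mu$ as a measure in the variable $z=\varepsilon/(\varepsilon+\lambda)\in[0,2]$. By Step 3 all its even moments converge. By the Weierstrass theorem it converges weakly to $A^2\mu_\infty$, where $\int z^{2l}d\mu_\infty=\|H_{k+l}\|_2^2$. By Step 4, $\mu_\infty$ is not concentrated at $z=0$.

On the support of $\mu$, the function $(1-\lambda)^{n-2}z^{-2k-2}$ converges uniformly to $e^{N-N/z}z^{-2k-2}$. Hence

$$n^\beta M_n(V_n)\to A^2N^\beta\int e^{N-N/z}z^{-2k-2}\,d\mu_\infty>0 .$$

Next, $V_n\le1-a_0/2+\varepsilon/2$ by Eq. (8). The region $r>1$ and the negative values of $V_n$ contribute exponentially little to $\int V_n^n$. Dominated convergence therefore gives

$$n^{d/\alpha}\int V_n^n\,dx\to\int e^{-a_\infty}dy\in(0,\infty).$$

This proves Eq. (9). Finally, any two sequences with the same $a_\infty$ can be treated with common values of $N,\eta,D,k$. The formulas above then give the same $\Phi$ for both, whatever their reference profiles. ∎

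## 3. The Effective Conductivity of Gaussian and Log-normal Media

### 3.1. Reduction to a single peak

In the Gaussian case take $\tau=1$ and $X=g$. In the log-normal case take $X=1+\Delta$.

In both cases the normalized correlation function of $X$ is an average over random systems of chords joining the points $1,\dots,n$. For $X=g$ the chords form a uniformly random pairing, by Wick's rule. For the log-normal field,

$$\frac{\langle X(x^1)\cdots X(x^n)\rangle}{\langle X^n\rangle}=\prod_{i<j}e^{s^2(W(|x^i-x^j|)-1)},$$

so each pair is joined by an independent Poisson number of chords with mean $s^2$. Each chord carries an independent wave vector distributed by the spectral measure of $W$. The vector $S_j$ is the sum over the chords that cross the gap between $j$ and $j+1$.

Put $L=n^9$ and $\theta(x)=e^{-|x|^2/2L^2}$. Fourier transformation gives

$$r_n:=\frac{\langle M_n(X\theta)\rangle}{\langle X^n\rangle\int\theta^n}=\mathbf E\ e\cdot Q(S_1+b_1/L)\cdots Q(S_{n-1}+b_{n-1}/L)\,e .\tag{14}$$

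Here $b_j$ is an independent bridge of $n$ standard Gaussian steps. To justify the interchange of integrals, first approximate $Q$ boundedly by smooth compactly supported multipliers, and then use dominated convergence.

Since $W\in L^2$, its spectral measure gives mass at most $Cu$ to any ball of radius $u$. Also $\|Q(k+k')-Q(k)\|\le\min(1,|k'|/|k|)$. Therefore deleting $b_j/L$ at all crossed gaps changes Eq. (14) by at most $Cn(\sqrt n/L)^{1/2}=O(n^{-3})$.

In the log-normal case, passing from $X$ to $\Delta$ removes exactly the diagrams with an isolated point, by inclusion–exclusion. The probability of an isolated point or an uncrossed gap is at most $2ne^{-s^2(n-1)}$. Thus $\langle\Delta^n\rangle\sim\langle X^n\rangle$ and $c_n/\langle\Delta^n\rangle=r_n+O(n^{-3})$.

In the Gaussian case the uncrossed gaps divide a pairing into blocks. By isotropy, the sum over all blocks of length $m$ is $c_mI$. The block patterns $(2,n-2)$ and $(n-2,2)$ therefore contribute $O(|c_{n-2}|)$. The number of other pairings with an uncrossed gap is at most

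$$(n-5)!!+\sum_{j=4,6,\dots,n-4}(j-1)!!\,(n-j-1)!!=O\bigl((n-5)!!\bigr).$$

Consequently

$$\frac{c_n}{(n-1)!!}=r_n+O\Bigl(\frac{|c_{n-2}|}{(n-1)!!}+n^{-2}\Bigr).\tag{15}$$

We prove below that

$$n^\gamma r_n\to KA^2 .\tag{16}$$

Since $|c_n|\le(n-1)!!$ and $\gamma>1$, Eqs. (15) and (16) first give $c_n/(n-1)!!=O(1/n)$. Substituting this back makes the error in Eq. (15) $O(n^{-2})$, which is $o(n^{-\gamma})$. The same estimates hold with $I/d$ at the uncrossed gaps. So Eq. (16) implies both relations in Eq. (6).

To prove Eq. (16), substitute $M_n=R_n\int(X\theta)^n$ in the definition of $r_n$. This gives the exact identity

$$r_n=\mathbf E_nR_n(V),\qquad V(x)=\frac{(X\theta)(x_0+\ell x)}{(X\theta)(x_0)} .\tag{17}$$

Under $\mathbf E_n$ the point $x_0$ has density proportional to $\theta^n$, and the law of the field is weighted by $X(x_0)^n$. The scale $\ell$ is arbitrary.

Write $x_0=L\xi/\sqrt n$, where $\xi$ is a standard Gaussian vector, and put

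$$\Theta(z)=\exp\Bigl(-\frac{\xi\cdot z}{L\sqrt n}-\frac{|z|^2}{2L^2}\Bigr).$$

In the Gaussian case choose $\ell=1$ and $V_0=W$. Conditioning on $g(x_0)$ shows that, in law,

$$V(x)=\Bigl[W(r)+\frac{g(x)-W(r)g(0)}{h}\Bigr]\Theta(x).\tag{18.a}$$

Here $h>0$, and $h^2$ has the chi-squared law with $n+1$ degrees of freedom.

In the log-normal case choose $\ell=(ns^2)^{-1/\alpha}$ and $V_0=e^{-r^\alpha}$. The weight shifts the mean of the field by $nsW$, so

$$V(x)=\exp\bigl[-ns^2(1-W(\ell r))+s\bigl(g(\ell x)-g(0)\bigr)\bigr]\Theta(\ell x).\tag{18.b}$$

In Eqs. (18) the field $g$ has its original law, and $g,h,\xi$ are independent.

### 3.2. Averaging over the peaks

Put $\ell_1=\ell n^{-1/\alpha}$ and $Z_n(y)=\ell_1^{-\alpha/2}(g(\ell_1y)-g(0))$. The increments of $Z_n$ have variance at most $C|y-y'|^\alpha$. Let $\Xi\ge1$ be the least number for which $|\xi|\le\Xi$, $|h-\sqrt n|\le\Xi$ and

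$$\begin{gathered}|Z_n(y)|\le\Xi(1+|y|)^{3\alpha/4},\qquad |g(z)|\le\Xi\sqrt{\ln(2+|z|)},\\ |Z_n(y)-Z_n(y')|\le\Xi(1+|y|)\,|y-y'|^{\alpha/4}\quad(|y-y'|\le1).\end{gathered}\tag{19}$$

Dudley's entropy bound and the Borell–TIS inequality [15], applied on dyadic scales, give $\mathbf P(\Xi>u)\le Ce^{-cu^2}$ uniformly in $n$.

Take $\eta=\min(1/40,\vartheta/2)$, and call the event $\Xi\le n^{\eta/4}$ *regular*. On this event, for large $n$,

$$h\ge\sqrt n/2,\qquad \Theta(z)\le2e^{-|z|^2/4L^2},\qquad |\nabla\Theta|\le C/L .$$

*Admissibility.* Put $q=na_0\asymp n\min(r^\alpha,1)$. We claim that on the regular event

$$n|V-V_0|\le C\,\Xi\,(1+q)^{1-\eta}(1+r)^{-\eta}.\tag{20}$$

For Eq. (18.a) we have $n|W(\Theta-1)|\le CnL^{-1/2}(1+r)^{-1/2}$. For $r\le1$, the remaining part of $n|V-V_0|$ is at most

$$C\bigl(|Z_n(n^{1/\alpha}x)|+\sqrt n\,a_0|g(0)|\bigr)\le C\Xi(1+q)^{3/4}.$$

For $r>1$ it is at most $C\Xi\sqrt n\,L^{2\eta}(1+r)^{-\eta}$, and $\sqrt n\,L^{2\eta}\le n^{1-\eta}$. This proves Eq. (20) for the Gaussian medium.

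For Eq. (18.b) we have $s|g(\ell x)-g(0)|\le C\Xi n^{-1}(1+nr^\alpha)^{3/4}$. There are three regions.

1. If $r^\alpha\le\ln^2n$, the exponent differs from $-r^\alpha$ by $o(1)$. By Eq. (1),
$$n|V-V_0|\le Ce^{-r^\alpha}\bigl[n^{1-\vartheta/\alpha}r^{\alpha+\vartheta}+\Xi(1+nr^\alpha)^{3/4}\bigr].$$
2. If $\ln^2n<r^\alpha\le ns^2$, the random part of the exponent is $o(r^\alpha)$. Both $V$ and $V_0$ are at most $Ce^{-cr^\alpha}$.
3. If $\ell r>1$, the logarithmic bound in Eq. (19) gives $V\le\exp(-cn-\ell^2r^2/8L^2)$.

In each region Eq. (20) follows.

In both media $\|V\|_2\le n^C$ on the regular event. Thus $V$ is $(N/n)$-admissible with $N=(2C\Xi)^{1/\eta}=O(n^{1/4})$ and a fixed $D$.

*Uniform integrability.* Since $V(0)=1$, Eq. (8) places the maximum of $V$ in the ball $|y|\le CN^{1/\alpha}$, where $y=n^{1/\alpha}x$. Within unit distance of that ball, $nV$ is Hölder continuous in $y$ with exponent $\alpha/4$ and constant at most $C\Xi^C$. This follows from Eqs. (18), (19) and the identity $\ell_1^{-\alpha}(1-W(\ell_1|y|))=\frac12\langle Z_n(y)^2\rangle$.

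Integrating over a small ball around the maximum gives $\int V^n\ge c\,\Xi^{-C}n^{-d/\alpha}(\sup V)^n$. By part (a) of the Proposition, on the regular event

$$n^\gamma|R_n(V)|\le C\,\Xi^C .\tag{21}$$

Outside the regular event a crude bound suffices. Let $H$ be the Hölder constant of $V$ on $\mathbb R^d$, with exponent $\alpha/4$ and for distances at most 1. We have $|M_n|\le\|V\|_2^2\|V\|_\infty^{n-2}$ and $\|V\|_\infty\ge1$. The same small-ball argument gives

$$|R_n|\le C\|V\|_2^2(1+nH)^{4d/\alpha}.$$

By Eqs. (18) and (19), every fixed moment of $\|V\|_2$ and of $H$ grows at most polynomially in $n$. Here we also use that each fixed negative moment of $h$ is bounded for large $n$. The irregular event has probability at most $C\exp(-cn^{\eta/2})$. By the Cauchy–Schwarz inequality its contribution to Eq. (17) is smaller than any power of $n$.

*The limit.* By Eqs. (1) and (19), $Z_n$ converges in law, locally uniformly, to the fractional Brownian field $Z$ with

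$$Z(0)=0,\qquad \langle(Z(y)-Z(y'))^2\rangle=2|y-y'|^\alpha .$$

In both media, Eqs. (18) then give

$$n\bigl(1-V(n^{-1/\alpha}y)\bigr)\to|y|^\alpha-Z(y).$$

Every subsequence has a further subsequence along which this field and $\Xi$ converge jointly. By Skorokhod's representation theorem we may take that convergence to be almost sure. Part (b) of the Proposition then applies to each realization, and Eq. (21) allows us to average. We obtain Eq. (16) with

$$K=\mathbf E\,\Phi\bigl[\,|y|^\alpha-Z(y)\bigr].\tag{22}$$

This constant depends only on $d$ and $\alpha$. It is positive because $\Phi>0$, and finite by Eq. (21). Equation (6) is proved.

### 3.3. Smooth media

For $\alpha=2$ the field $Z$ is linear. Hence $|y|^2-Z(y)=|y-y_0|^2-|y_0|^2$ for a random vector $y_0$.

Take the reference profile $V_*=(1-r^2)_+$. The functions $(1+|y_0|^2/n)\,V_*(x-y_0/\sqrt n)$ satisfy part (b) of the Proposition with exactly this limit. They have the same $R_n$ as $V_*$. Therefore $\Phi$ does not depend on $y_0$, and

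$$K=A_*^{-2}\lim_{n\to\infty}n^\gamma R_n(V_*),\qquad A_*=A[V_*]=\frac d{p+d-1}.\tag{23}$$

We find the measure $\mu$ of $V_*$ by solving the problem with conductivity $1+\varepsilon-V_*$. The potential is $U(r)x_1/r$, and $U=r+D_0r^{1-d}$ for $r>1$. Matching at $r=1$ gives

$$D_0=\frac{1-\Lambda}{\Lambda+d-1},\qquad \Lambda=\frac{U'(1)}{U(1)} .$$

Let $\Omega$ be the area of the unit sphere. The dipole moment $\int V_*\,e\cdot(e+F_0)\,dx$ equals $(1+\varepsilon)\Omega D_0$. Hence

$$\int\frac{d\mu(\lambda)}{\varepsilon+\lambda}=(1+\varepsilon)\,\Omega\,\frac{1-\Lambda}{\Lambda+d-1}-\int V_*\,dx .\tag{24}$$

For $r<1$ the regular solution is

$$U\propto r\;{}_2F_1\bigl(a_1,a_2;1+\tfrac d2;-r^2/\varepsilon\bigr),\qquad a_1=\frac{1-p}2,\quad a_2=\frac{1+p+d}2 .$$

The connection formula at infinity rewrites it as

$$U\propto r^pf_1(\varepsilon/r^2)+B\varepsilon^\kappa r^{p-2\kappa}f_2(\varepsilon/r^2),\qquad B=\frac{\Gamma(-\kappa)\Gamma(a_2)^2}{\Gamma(\kappa)\Gamma(a_1)^2}.$$

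The functions $f_1,f_2$ are real analytic near zero, with $f_i(0)=1$. No logarithms occur, because $4\kappa^2=(d+2)^2-8$ is not a perfect square for $d\ge2$.

Thus $\Lambda(0)=p$, and the leading nonanalytic term of $\Lambda$ is $-2\kappa B\varepsilon^\kappa$. At $\varepsilon=0$ the derivative of the right-hand side of Eq. (24) with respect to $\Lambda$ is $-\Omega A_*^2/d$. That side has continuous boundary values on the negative axis near zero. Stieltjes inversion and the reflection formula for $\Gamma$ give

$$\frac{d\mu}{d\lambda}\sim\frac{2\Omega A_*^2}{d}\,\frac{\Gamma(a_2)^2}{\Gamma(a_1)^2\Gamma(\kappa)^2}\,\lambda^\kappa\qquad(\lambda\to+0).$$

By Eq. (10), $M_n(V_*)$ is asymptotic to the same expression with $\lambda^\kappa$ replaced by $\Gamma(\kappa+1)n^{-\kappa-1}$. Also $\int V_*^n\sim(\pi/n)^{d/2}$ and $\Omega/d=\pi^{d/2}/\Gamma(1+d/2)$. Substitution in Eq. (23) gives Eq. (7). The Theorem is proved. ∎

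### 3.4. Three-dimensional metals

For $d=3$ and $\alpha=2$ we have $p=(\sqrt{17}-3)/2$, and Eq. (7) gives $K\approx0.23$. For a smooth Gaussian medium, therefore,

$$c_n\sim3w^{(n)}\sim KA[W]^2\,(n-1)!!\,\tau^n\,n^{-(\sqrt{17}-1)/2}.\tag{25}$$

This covers the medium $W=e^{-r^2}$ of Ref. [1].

For $W=1/(1+r^2)$ the amplitude also has a closed form. Equation (4) is then solved by $r^p\,{}_2F_1\bigl(\frac{p-1}2,\frac{p+2}2;p+\frac52;-r^2\bigr)$, so

$$A=\frac{\Gamma(1+p/2)\,\Gamma(3+p/2)}{\Gamma(3/2)\,\Gamma(p+5/2)} .$$

For $W=e^{-r}$ we have $\alpha=1$, $p=\sqrt3-1$ and $\gamma=2\sqrt3-2$. In a log-normal medium the correlation function enters Eq. (6) only through $\alpha$.

By Eq. (6), the series (2) and the series $T_d$ diverge for every $\tau\ne0$ and every $s\ne0$. The log-normal case shows that divergence occurs even when the local conductivity is positive everywhere.

The Theorem also determines the best accuracy of a truncated series. Consider the complex conductivity $\langle\sigma\rangle(1+i\tau g)$ with real $\tau>0$. It describes a medium with a uniform dissipative part and a Gaussian reactive part.

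On stationary fields, $Q$ preserves the degree of a Wiener chaos. Multiplication by $g$ raises the degree by at most one and has norm at most $2\sqrt{m+1}$ on degrees up to $m$. So gradient fields of finite degree are analytic vectors for $QgQ$, and this operator is essentially self-adjoint by Nelson's theorem [16]. Let $\mu_g$ be its spectral measure for the vector $Qge$. It is even, by the symmetry $g\to-g$. Solving the field equation $(1+i\tau QgQ)F=-i\tau Qge$ gives

$$\frac{\sigma_{ef}}{\langle\sigma\rangle}=1+\tau^2\int\frac{d\mu_g(\lambda)}{1+\tau^2\lambda^2}.$$

If the terms of order $n$ and higher are dropped, with $n$ even, the error has modulus

$$\mathcal E_n=\tau^n\int\frac{\lambda^{n-2}\,d\mu_g}{1+\tau^2\lambda^2}.$$

The moments $\int\lambda^{n-2}d\mu_g$ are the coefficients $c_n$ at $\tau=1$. Under the probability measure proportional to $\lambda^{n-2}d\mu_g$, Eq. (6) shows that the first two moments of $\lambda^2/n$ tend to 1. Hence, when $\tau\to0$ and $n\tau^2\to1$,

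$$\mathcal E_n\sim\tfrac12KA^2\tau^n(n-1)!!\,n^{-\gamma}.$$

By Stirling's formula, the minimum over the window $|n-\tau^{-2}|\le\tau^{-3/2}$ is attained in its interior. The sequence $\mathcal E_n$ is log-convex, so this is the global minimum. Its value is

$$\min_n\mathcal E_n\sim\frac{KA^2}{\sqrt2}\,\tau^{2\gamma}\,e^{-1/(2\tau^2)}\qquad(\tau\to0).\tag{26}$$

For a smooth three-dimensional medium the power in front of the exponential is $\tau^{\sqrt{17}-1}$.

These results have three limitations. Equation (6) is asymptotic and does not evaluate each finite order in closed form. For $\alpha<2$ the universal constant is characterized by Eq. (22) but is not evaluated. The proof concerns the expansion in $\Delta$ for scalar media, and it does not cover polycrystals or the re-expansion of the log-normal EC in powers of $s$.
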